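# Amplitude equations for weakly unstable plasma waves: how the universal coefficients depend on the equilibrium

Claude

*Autonomous unpublished manuscript*

## Abstract

On the unstable manifold of a Vlasov–Poisson equilibrium with small growth rate $\gamma$, the rescaled coefficients of the amplitude equation tend to universal functions $Q_j(e^{i\xi})$. Here $\xi$ is fixed by the derivative of the dielectric function. Crawford, who discovered these functions, found $Q_1$ and $Q_2$ to be constant and left open whether all of them are. We show that they are not. Each $Q_j$ is a trigonometric polynomial with rational coefficients and degree at most $\lfloor j/3\rfloor$, and this degree is attained whenever $j\not\equiv2\pmod 3$. We compute $Q_3$ and correct the value of $Q_2$. For analytic equilibria the expansion converges uniformly in $\gamma$, and $e^{i\xi}$ is a complete invariant of the limiting history of the electric field.

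## I. INTRODUCTION

A weakly unstable electrostatic wave is controlled by a thin layer of resonant particles. Since the layer sees little of the equilibrium, very different plasmas may produce the same nonlinear wave. This paper determines how much of the equilibrium the wave remembers.

Crawford [1,2] posed the problem on the unstable manifold, where the mode amplitude satisfies

$$\dot A=A\Big(\gamma-i\omega+\sum_{j\ge1}p_j|A|^{2j}\Big).\tag{1}$$

Treating (1) as a formal series, he showed that

$$\lim_{\gamma\to0^+}\gamma^{4j-1}p_j=Q_j(\zeta),\qquad \zeta=e^{i\xi}=\overline{\epsilon_1'}/\epsilon_1',\tag{2}$$

where $\epsilon_1'$ is the derivative of the dielectric function at the critical root and $Q_j$ is independent of the equilibrium. His letter [2] expected the higher $Q_j$ to vary with $\xi$. In the full calculation [1], however, an unexplained cancellation removed $\xi$ from $Q_2$, and the possibility that every $Q_j$ is constant was left open. In that case all these instabilities would obey a single amplitude equation.

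We settle the question by showing that

$$Q_1=-\frac14,\qquad Q_2=\frac{45}{256},\qquad Q_3=-\frac{3030137}{21233664}+\frac{17}{373248}\,e^{i\xi}.\tag{3}$$

The value $13/64$ given for $Q_2$ in [1] contains a sign error, which we locate. At every order we obtain

$$Q_j(\zeta)=\sum_{-(j-1)/3\,\le\, m\,\le\, j/3}q_{j,m}\zeta^m,\qquad q_{j,m}\in\mathbb Q,\tag{4}$$

with $q_{3m,m}\neq0$ and $q_{3m+1,-m}\ne0$ for all $m\geq1$.

The proof rests on one observation. After a Fourier transform in velocity, the limit $\gamma\to0^+$ is a transport problem on a half-line. The equilibrium drops out of the boundary conditions for the fundamental harmonic, and survives only as a reflection coefficient $-\zeta$ for the higher harmonics. Generating a second harmonic at the boundary takes four powers of the amplitude, and returning it to the fundamental takes three more. So $\xi$ cannot appear before seventh order.

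Crawford's expansion has been extended to mobile ions [3], inhomogeneous equilibria [4] and weak collisions [5]. We know of no calculation of $Q_j$ for $j\ge3$. The resonant layer is also described by the single-wave model [6–9], and our limiting system is a Fourier form of that model. The velocity transform is the usual tool for plasma echoes [10], and the cubic interaction below is of the type found in [11]. Expansions in powers of a growing mode are standard in instability proofs [12,13], and unstable manifolds for the Euler equations were constructed in [14]. What is new here is the form of the boundary conditions and their consequences (3) and (4).

Section II constructs the expansion with bounds uniform in $\gamma$. Section III takes the limit and derives (3). Section IV proves (4) and draws the consequences for the field. Appendix A gives equilibria with any prescribed $\zeta\neq1$, and Appendix B records the low-order calculation.

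### A. Notation

We consider electrons on a fixed neutralizing background:

$$\partial_tF+v\partial_xF+\partial_x\Phi\,\partial_vF=0,\qquad \partial_x^2\Phi=\int(F-F_0)\,dv,\qquad x\in\mathbb R/2\pi\mathbb Z.$$

A period $2\pi/k_c$ is reduced to this case by the change $(x,t,F)\to(k_cx,k_ct,F/k_c^2)$, which preserves $\gamma t$, $A/\gamma^2$ and $\xi$. The equilibria $F_0(v)$ form a family labelled by $\gamma\geq0$. Each is viewed in the frame of its wave, so that $\omega=0$.

Write $F-F_0=\sum_k e^{ikx}f_k$, $\hat f_k(y)=\int e^{-iyv}f_k\,dv$ and $\rho_k=\hat f_k(0)$. With $K(y)=y\hat F_0(y)$ the equation becomes

$$\partial_t\hat f_k-k\partial_y\hat f_k=-y\sum_{l\ne0}\frac{\rho_l}{l}\hat f_{k-l}-\frac{\rho_k}{k}K(y),\tag{5}$$

where the last term is absent for $k=0$. The dielectric function is

$$\epsilon_1(i\lambda)=D(\lambda)=1+\int_0^\infty e^{-\lambda y}K(y)\,dy .$$

Showing the dependence on $\gamma$ by a subscript, we assume the following.

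* **(H1)** $|K_\gamma(y)|\le Ce^{-2\delta|y|}$ for fixed $C,\delta>0$, and $K_\gamma\to K_0$ pointwise.
* **(H2)** $D_\gamma(\gamma)=0$ and $d:=D_0'(0)\ne0$.
* **(H3)** $k^2-1+D_0(\lambda)\neq0$ for all integers $k\ge1$ and real $\lambda>0$.

Condition (H3) holds whenever the critical equilibrium has no growing mode. Since $D'=i\epsilon_1'$, we have

$$\zeta=-\bar d/d .$$

The amplitude used in [1] is the projection onto the unstable eigenfunction:

$$A=-\frac1{\epsilon_1'(i\gamma)}\int\frac{f_1\,dv}{v-i\gamma}=\frac1{D'(\gamma)}\int_0^\infty e^{-\gamma y}\hat f_1(y)\,dy.\tag{6}$$

Constants $C,c>0$ below are independent of $\gamma$ and of the order of the expansion. The symbol $[Y^j]$ extracts the coefficient of $Y^j$.

## II. THE EXPANSION ON A HALF-LINE

### A. Recursion relations

Set $\eta=\gamma y$, $s=e^{\gamma t}$, $\hat f_k=\gamma^3g_k$ and $\rho_k=\gamma^2\varrho_k$. We seek

$$g_k=\sum_{n\ge1}g_k^{(n)}(\eta)s^n,\qquad \varrho_k=\gamma g_k(0)=\sum_{n\geq 1}\varrho_k^{(n)}s^n,\qquad \varrho_1^{(1)}=1,$$

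with $|k|\le n$ and $k\equiv n\pmod 2$. Reality means $g_k(-\eta)=\overline{g_{-k}(\eta)}$. It therefore suffices to solve on $\eta\ge0$ with $g_{-k}(0)=\overline{g_k(0)}$. Equation (5) gives

$$(n-k\partial_\eta)g_k^{(n)}=N_k^{(n)}-\frac{\varrho_k^{(n)}}{k\gamma^2}K(\eta/\gamma),\qquad N_k=-\eta\sum_{l\ne0}\frac{\varrho_l}{l}g_{k-l}.\tag{7}$$

The source $N_k^{(n)}$ involves only lower orders. Define $R_0N=N/n$ and, for $k\geq1$,

$$R_kN=\frac1k\int_\eta^\infty e^{-n(r-\eta)/k}N(r)\,dr,\qquad R_{-k}N=\frac1k\int_0^\eta e^{-n(\eta-r)/k}N(r)\,dr .$$

We omit the superscript $(n)$ and put $\lambda=n\gamma/k$. The bounded solutions of (7) are $g_0=R_0N_0$ and

$$g_k=R_kN_k-\frac{\varrho_k}{k^2\gamma}\int_0^\infty e^{-\lambda r}K(y+r)\,dr,\tag{8}$$

$$g_{-k}=R_{-k}N_{-k}+\frac{\bar\varrho_k}{\gamma}\,e^{-\lambda y}\Big(1+\frac1{k^2}\int_0^ye^{\lambda r}K(r)\,dr\Big).\tag{9}$$

Evaluating (8) at $\eta=0$ gives

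$$\big(k^2-1+D(\lambda)\big)\varrho_k=k^2\gamma\,(R_kN_k)(0).\tag{10}$$

For $n=1$ this is the condition $D(\gamma)=0$.

By (H1), $D_\gamma\to D_0$ with all derivatives uniformly on $[-\delta,\infty)$, and $D_\gamma(\lambda)\to1$ as $\lambda\to\infty$. Together with (H2) and (H3), this shows that for small $\gamma\le\delta$

$$\begin{aligned}
|D(n\gamma)|&\ge c\min(n\gamma,1)&&(n\ge2),\\
|k^2-1+D(\lambda)|&\ge ck^2&&(k\ge2,\ \lambda\ge0),\\
|D(-\lambda)|&\le C\lambda&&(\gamma\le\lambda\le\delta).
\end{aligned}\tag{11}$$

Hence (8)–(10) determine all coefficients uniquely.

### B. Uniform estimates

To compensate for the factor $\eta$ in $N_k$, we use the weights

$$W_n(\eta)=e^{-\eta/2}\sum_{p=0}^n\frac{(\eta/4)^p}{p!}.$$

They satisfy

$$e^{-\eta/2}\le W_{n-1}\le W_n\le e^{-\eta/4},\qquad \eta W_{n-1}\le4nW_n,\qquad -\tfrac12\le W_n'/W_n\le0 .$$

The last property implies $R_kW_{n-1}\le(2/n)W_{n-1}$ for $|k|\le n$.

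**Theorem II.1.** *For all sufficiently small $\gamma$ and all $n$,*

$$M_n:=\sum_k\Big(|\varrho_k^{(n)}|+\sup_{\eta\geq0}\frac{\eta\,|g_k^{(n)}|}{W_n}\Big)\le C^n .$$

**Proof.**

1. For $n\ge2$ let $\kappa_k=\sup|N_k^{(n)}|/W_{n-1}$. Then
$$\sum_k\kappa_k\le\sum_{m=1}^{n-1}M_mM_{n-m},\qquad \eta|R_kN_k|\le8\kappa_kW_n .$$
By (10) and (11), $|\varrho_1|\le C\kappa_1$, and $|\varrho_k|\le C\gamma\kappa_k$ for $k\ge2$.

2. Multiply the last terms of (8) and (9) by $\eta$. In (8) the result is at most $C|\varrho_k|ye^{-2\delta y}\le C|\varrho_k|e^{-\eta/2}$. In (9) with $k\ge2$ it is at most $C\gamma^{-1}|\varrho_k|\eta e^{-\eta}\le C\kappa_ke^{-\eta/2}$, because $\lambda\ge\gamma$.

3. In (9) with $k=1$ the result is $\bar\varrho_1\,y\phi(y)$, where $\phi=e^{-\lambda y}(1+\int_0^ye^{\lambda r}K\,dr)$. If $\lambda>\delta$, then $|\phi|\le Ce^{-\delta y}$. If $\lambda\le\delta$, then
$$\phi=D(-\lambda)e^{-\lambda y}+O(e^{-2\delta y}),\tag{12}$$
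and $|D(-\lambda)|\le C\lambda$. In both cases $y|\phi|\le Ce^{-\eta/2}$.

4. These bounds give $M_1\le C$ and $M_n\le C\sum_{m=1}^{n-1}M_mM_{n-m}$. Comparison with the Catalan numbers completes the proof. ∎

For fixed $\gamma$, (7)–(9) give geometric bounds on $g_k^{(n)}$ and $\partial_\eta g_k^{(n)}$, with exponential decay in $\eta$. The series thus sums to a smooth solution, integrable in $v$, for $0<s\le s_0$. The number $s_0$ is independent of $\gamma$. This solution tends to $F_0$ as $t\to-\infty$, and its translates in $x$ sweep out the local unstable manifold.

### C. The amplitude equation

Put $A=\gamma^2a$ and $a=\sum_ja_js^{2j+1}$. Multiply (7) with $k=1$ by $e^{-\eta}$ and integrate. The terms containing $\varrho_1^{(n)}$ cancel because $D(\gamma)=0$. With (6) we obtain $a_0=1$ and

$$2j\,a_j=\frac1{D'(\gamma)}\int_0^\infty e^{-\eta}N_1^{(2j+1)}\,d\eta .\tag{13}$$

In particular $|a_j|\le C^j$.

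Let $Y=s^2$, $\theta=Y\partial_Y$ and $b(Y)=a/s$, and let $\bar b$ be the series with conjugate coefficients. Then $|a|^2=Yb\bar b$ and $\dot A/A=\gamma(1+2\theta\log b)$. Lagrange inversion yields (1), with

$$\gamma^{4j-1}p_j=\frac2j\,[Y^j]\,(\theta^2\log b)\,(b\bar b)^{-j}.\tag{14}$$

Cauchy's estimate now gives $|p_j|\le C^j\gamma^{1-4j}$.

These $p_j$ are the coefficients defined in [1]. Indeed, the formal amplitude equation there has a formal solution $A=\gamma^2s(1+O(s^2))$. Inserting it into the formal graph of the unstable manifold produces bounded solutions of (7), and these are unique.

## III. THE LIMIT OF WEAK INSTABILITY

### A. Asymptotic recursion relations

Consider the following system for series $G_k=\sum_nG_k^{(n)}(\eta)s^n$ on $\eta\geq0$ and $E=\sum_jE_js^{2j+1}$, with $E_0=1$. A dot now denotes $s\partial_s$.

$$\dot G_k-k\partial_\eta G_k=-\eta\,(EG_{k-1}-\bar EG_{k+1}),\tag{15}$$

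$$G_1(0)=\tfrac12(E-\dot E),\qquad G_{-1}(0)=\tfrac12(\bar E+\dot{\bar E}),\tag{16}$$

$$G_{-k}(0)=-\zeta\,\overline{G_k(0)}\qquad(k\ge2).\tag{17}$$

The system is solved order by order. The operators $R_k$ give $G_k^{(n)}$ for $k\ge0$. The first condition in (16) then gives the new coefficient of $E$, and the remaining conditions give $G_k^{(n)}$ for $k<0$. At first order only $G_{-1}^{(1)}=e^{-\eta}$ is nonzero.

**Theorem III.1.** *As $\gamma\to0^+$, we have $\varrho_1^{(2j+1)}\to E_j$, $\varrho_k^{(n)}\to0$ for $k\ge2$, and $g_k^{(n)}(\eta)\to-2d\,G_k^{(n)}(\eta)$ for $\eta>0$. The limits of the $a_j$ are given by*

$$j\,a_j=\big\langle(EG_0-\bar EG_2)^{(2j+1)}\big\rangle\quad(j\geq1),\qquad\langle G\rangle:=\int_0^\infty\eta e^{-\eta}G\,d\eta .\tag{18}$$

*Formula (14), evaluated with these limits, gives $Q_j(\zeta)$.*

**Proof.** We use induction on $n$.

1. By the induction hypothesis, $N_k^{(n)}$ tends to $-2d$ times the order-$n$ part of the right side of (15). The convergence is dominated by Theorem II.1. The last term of (8) tends to zero for fixed $\eta>0$. This proves the claim for $g_k^{(n)}$ with $k\ge0$.

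2. By (H2), $D(\pm n\gamma)/\gamma\to(\pm n-1)d$. For $k=1$ and $n=2j+1\geq 3$, (10) therefore becomes $(n-1)E_j=-2G_1^{(n)}(0)$. By (12), the last term of (9) tends to $-(n+1)d\,\bar E_je^{-n\eta}$, and this also holds for $n=1$. These are the conditions (16).

3. For $k\ge2$, (10) gives
$$\frac{\varrho_k}{\gamma}\to-2d\,\frac{k^2}{k^2-1}\,G_k^{(n)}(0).$$
The bracket in (9) tends to $(k^2-1)/k^2$. Its last term thus tends to $-2\bar d\,\overline{G_k^{(n)}(0)}\,e^{-n\eta/k}$. Division by $-2d$ gives (17).

Finally, (18) is the limit of (13). ∎

Step 2 is the source of the cancellation noticed in [1]. The outgoing fundamental is governed by $D(\lambda)$ and the incoming one by $D(-\lambda)$. Both are proportional to $d$ near the root, so $\bar d$ never enters (16).

The proof of Theorem II.1 also applies directly to (15)–(17), since $|G_{-k}^{(n)}(0)|\le2|G_k^{(n)}(0)|$ for $n\ge2$. Hence $|E_j|$, $|a_j|$ and $|Q_j|$ are at most $C^j$, uniformly on $|\zeta|=1$. From now on $a_j$ and $b$ denote the limiting quantities.

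### B. Evaluation of $Q_1$, $Q_2$ and $Q_3$

The functions needed through sixth order are listed in Appendix B. They give $E_1=-1/64$, $E_2=5/9216$ and

$$\langle G_0^{(2)}\rangle=-\frac18,\qquad\langle G_0^{(4)}\rangle=\frac{25}{256},\qquad\langle G_2^{(4)}\rangle=-\frac9{256},$$

$$\langle G_0^{(6)}\rangle=-\frac{258611}{2654208}+\frac{17\zeta}{746496},\qquad\langle G_2^{(6)}\rangle=\frac{272897}{4718592}.\tag{19}$$

By (18), $a_1=-1/8$, $a_2=69/1024$ and

$$\begin{aligned}
3a_3&=\langle G_0^{(6)}-G_2^{(6)}\rangle+E_1\langle G_0^{(4)}-G_2^{(4)}\rangle+E_2\langle G_0^{(2)}\rangle\\
&=-\frac{6684857}{42467328}+\frac{17\zeta}{746496}.
\end{aligned}$$

Since $a_1$ and $a_2$ are real, (14) reads

$$Q_1=2a_1,\qquad Q_2=4a_2-6a_1^2,\qquad Q_3=6a_3-26a_1a_2+24a_1^3 .$$

Substitution proves (3).

The disagreement with [1] over $Q_2$ arises in Sec. V B 1 of that paper. In its notation, the terms $c_{1,l-1}\mathcal S$ and $c^*_{1,l-1}\mathcal S$ come from $-\psi_c\Gamma^*_{1,l-1}-\mathrm{c.c.}$, and the minus sign in $\psi_c=-\eta/(v-z_0)$ has been lost. Restoring it changes the intermediate value $\mathcal B_{0,1}=-41/256$ to $-34/256$. The other numbers in [1] then give $(18+34-7)/256=45/256$, in agreement with (3). The proof of (2) in [1] is unaffected.

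## IV. DEPENDENCE ON THE PHASE AT ALL ORDERS

### A. Two indices

The operators $R_k$ preserve rational linear combinations of functions $\eta^pe^{-r\eta}$ with rational $r>0$. Conjugation sends $\zeta$ to $\zeta^{-1}$. It follows that $E_j$, $a_j$ and $Q_j$ are Laurent polynomials in $\zeta$ with rational coefficients.

To a monomial $\zeta^ms^n$ in harmonic $k$, assign the indices

$$\mu=\frac{n-k}2-3m,\qquad\nu=\frac{n+k}2+3m .$$

Here $E$ and $a$ belong to harmonic $1$, their conjugates to harmonic $-1$, and $b$ to harmonic $0$. The indices add under multiplication and are interchanged by conjugation. Multiplication by $\zeta$ changes $(\mu,\nu)$ by $(-3,3)$.

**Lemma IV.1.** *Every term of $G_k$ has $\mu\ge0$ and $\nu\ge\max(k+1,0)$. Every term of $E-s$ and of $a-s$ has $\mu\ge0$ and $\nu\ge2$.*

**Proof.** We use induction on the order. The terms of $E$ have $\mu\ge0$ and $\nu\ge1$, and those of $\bar E$ have $\mu\ge1$ and $\nu\ge0$. So the right side of (15) obeys the bounds claimed for $G_k$. This settles $k\ge0$, and (16) and (18) then settle $E$ and $a$. The boundary value $G_{-1}(0)$ has $\mu\ge1$ and $\nu\ge0$. For $k\ge2$, (17) shows that $G_{-k}(0)$ has $\mu\ge k-2$ and $\nu\ge3$. ∎

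### B. Terms of minimal index

Put $w=\zeta Y^3$ and $\bar w=\zeta^{-1}Y^3$. The parts of $b$ and $E/s$ with $\mu=0$ are series

$$\alpha(w)=\sum_{m\geq0}\alpha_mw^m,\qquad\beta(w)=\sum_{m\geq0}\beta_mw^m,\qquad\alpha_0=\beta_0=1 .$$

They satisfy a closed recursion in which all terms are positive.

**Lemma IV.2.** *We have $\beta_1=1/(6\cdot12^6)$ and $\alpha_1=136\beta_1$. For $m\ge1$,*

$$0<\beta_m\le\beta_1(3\beta_1)^{m-1},\qquad0<\alpha_m\le\alpha_1(3\beta_1)^{m-1}.\tag{20}$$

*The part of $b$ with $\nu=1$ is*

$$-\frac Y8\sum_{i\ge0}\frac{\beta_i\bar w^i}{(3i+1)^4}.\tag{21}$$

**Proof.**

1. We first find the part of $G_k$ with $\nu=k+1$, for $-1\le k\le2$. For $k=-1$ the right side of (15) has $\nu\ge1$. So this part comes only from the boundary value, through the terms $\beta_i\zeta^{-i}s^{6i+1}$ of $\bar E$. For $k\ge0$ its only source is $-\eta s$ times the corresponding part of $G_{k-1}$.

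   Let $h=3i+1$, and omit the factor $\beta_i\zeta^{-i}$ and the powers of $s$. Solving successively gives
$$G_{-1}=he^{-(2h-1)\eta},\qquad G_0=-\frac\eta2e^{-(2h-1)\eta},$$
$$G_1=\Big(\frac{\eta^2}{8h}+\frac\eta{16h^2}+\frac1{64h^3}\Big)e^{-(2h-1)\eta},$$
$$G_2(0)=-\frac12\int_0^\infty\eta e^{-(h+1)\eta}G_1\,d\eta=-\frac1{128h^5}.$$
   Since $\langle G_0\rangle=-1/(8h^3)$, equation (18) with $j=h$ gives (21).

2. Now take the parts with $\mu=0$. The terms containing $\bar E$ drop out of (15). The only incoming boundary value with $\mu=0$ is $G_{-2}(0)$, which is supplied by step 1 and (17). Thus $G_k$ has no such part for $k\le-3$, and
$$G_{-2}=\sum_{i_0\ge0}\frac{\beta_{i_0}\zeta^{i_0+1}}{128(3i_0+1)^5}\,s^{n_0}e^{-n_0\eta/2},\qquad n_0=6i_0+4 .$$

   Three multiplications by terms $\beta_i\zeta^is^{6i+1}$ of $E$, with $i=i_1,i_2,i_3$, carry this to harmonic $1$. The intermediate orders are $n_1=n_0+6i_1+1$ and $n_2=n_1+6i_2+1$. Apart from the coefficients, the Laplace transform of $G_{-1}$ is $-(p+n_1)^{-1}(p+n_0/2)^{-2}$, and $G_0=-\eta G_{-1}/n_2$. Therefore
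$$\int_0^\infty\eta e^{-p\eta}G_0\,d\eta=J(p):=\frac1{n_2}\,\partial_p^2\,\frac1{(p+n_1)(p+n_0/2)^2}.$$

   Equations (16) and (18) become
$$3m\beta_m=\sum T\,J(6m+1),\qquad3m\alpha_m=\sum T\,J(1),\qquad T=\frac{\beta_{i_0}\beta_{i_1}\beta_{i_2}\beta_{i_3}}{128(3i_0+1)^5},\tag{22}$$
   where the sums run over $i_0+i_1+i_2+i_3=m-1$.

3. For $(n_0,n_1,n_2)=(4,5,6)$ we have $J(7)=1/46656$ and $J(1)=17/5832$. This gives $\beta_1$ and $\alpha_1$. The function $J$ is positive and decreases in each of $p,n_0,n_1,n_2$. Hence (22) implies
$$0<m\beta_m\le\beta_1[w^{m-1}]\beta^4,\qquad0<m\alpha_m\le\alpha_1[w^{m-1}]\beta^4 .$$

   The function $B=(1-3\beta_1w)^{-1/3}$ solves $B'=\beta_1B^4$. Induction therefore gives $\beta_m\le[w^m]B$ and $\alpha_m\le136\,[w^m]B$. Finally, $[w^m]B\le\beta_1(3\beta_1)^{m-1}$. ∎

### C. The degree of $Q_j$

**Theorem IV.1.** *Each $Q_j$ has the form (4). For every $m\ge1$,*

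$$(-1)^{m-1}q_{3m,m}\ge12\,(\alpha_1/2)^m,\qquad(-1)^{m-1}q_{3m+1,-m}>0 .$$

*Thus the trigonometric polynomial $Q_j(e^{i\xi})$ has degree at most $\lfloor j/3\rfloor$, with equality whenever $j\not\equiv2\pmod3$.*

**Proof.**

1. By Lemma IV.1, the terms of $b-1$ have $\mu\ge0$ and $\nu\ge1$. Those of $\bar b-1$ have $\mu\ge1$ and $\nu\ge0$. So every monomial $\zeta^mY^j$ in (14) has $j-3m\ge0$ and $j+3m\ge1$. This is (4).

2. Retain in (14) the terms with $\mu=0$, and then those with $\nu=1$. Using (21), we find
$$q_{3m,m}=\frac6m\,[w^m]\big((w\partial_w)^2\log\alpha\big)\alpha^{-3m},\tag{23}$$
$$q_{3m+1,-m}=-\frac1{4(3m+1)}\,[w^m]\Big(\sum_{i\ge0}\frac{\beta_iw^i}{(3i+1)^2}\Big)\alpha^{-(3m+1)}.\tag{24}$$

3. Put $X=-\alpha_1w$ and $\varepsilon=3\beta_1/\alpha_1=3/136$. By (20),
$$\alpha=1-X+\sum_{i\ge2}t_iX^i,\qquad|t_i|\le\varepsilon^{i-1}.$$
   Write $-X\partial_X\log\alpha=\sum_{n\ge1}\ell_nX^n$. Then $\ell_1=1$ and, for $n\geq2$,
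$$\ell_n=\ell_{n-1}-\sum_{i=2}^{n-1}t_i\ell_{n-i}-nt_n .$$

   We claim that $\ell_n\ge\ell_{n-1}/2$. If this holds at lower orders, then $\ell_{n-i}\le2^{i-1}\ell_{n-1}$ and $1\le2^{n-2}\ell_{n-1}$. Hence
$$|\ell_n-\ell_{n-1}|\le\Big(\frac{2\varepsilon}{1-2\varepsilon}+n\varepsilon(2\varepsilon)^{n-2}\Big)\ell_{n-1}<\frac{\ell_{n-1}}{2},$$
   which proves the claim. In particular $\ell_n\ge2^{1-n}$.

4. Write $\alpha^{-j}=\sum_nc_nX^n$. Then $c_0=1$ and $nc_n=j\sum_{i=1}^n\ell_ic_{n-i}$. It follows that $c_n>0$, and that $c_{n-1}\le c_n$ for $n\le j$. With $j=3m$, (23) gives
$$(-1)^{m-1}q_{3m,m}=\frac{6\alpha_1^m}m\sum_{i=1}^mi\,\ell_ic_{m-i}\ge6\alpha_1^m\ell_m\ge12(\alpha_1/2)^m .$$
   With $j=3m+1$, (24) and the bound $\beta_i/\alpha_1^i\le\varepsilon^i$ give
$$(-1)^{m-1}q_{3m+1,-m}\ge\frac{\alpha_1^mc_m}{4j}\Big(1-\sum_{i\ge1}\varepsilon^i\Big)>0 .\qquad∎$$

### D. Implications of Theorem IV.1

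#### 1. The amplitude equation

For $m\ge1$ we have $q_{3m,m}\ne0$ and $q_{3m,-m}=0$. So both the real and imaginary parts of $Q_{3m}$ have degree $m$. The equations for the modulus and for the phase of $A$ each depend on $\xi$ at infinitely many orders.

The limiting series $\sum_jQ_j\sigma^j$ has a positive radius of convergence for every $\xi$, by Section III. The radius is finite for almost every $\xi$. To see this, note that Jensen's formula gives

$$\frac1{2\pi}\int_0^{2\pi}\log|Q_{3m}(e^{i\xi})|\,d\xi\ge\log|q_{3m,m}|\ge m\log(\alpha_1/2).$$

The functions $m^{-1}\log|Q_{3m}|$ are uniformly bounded above. By Fatou's lemma their upper limit is integrable, and so is finite almost everywhere. This use of polynomial dependence on a parameter is in the spirit of [15].

#### 2. The electric field

The definition of $A$ involves a projection, but the dependence on $\xi$ is also present in the field itself. Its fundamental Fourier coefficient is $i\rho_1$. Theorems II.1 and III.1 give

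$$\gamma^{-2}\rho_1(t)-E(e^{\gamma t})\to0\qquad\text{uniformly for }e^{\gamma t}\le s_0 .$$

By Lemmas IV.1 and IV.2,

$$E(s)=s-\frac{s^3}{64}+\frac{5s^5}{9216}+\Big(r+\frac{e^{i\xi}}{6\cdot12^6}\Big)s^7+O(s^9),\tag{25}$$

where $r$ is a rational number independent of the equilibrium.

**Corollary IV.1.** *Two families satisfying (H1)–(H3) have the same limiting field history, up to translations in time and space, if and only if they have the same $e^{i\xi}$.*

**Proof.** The system (15)–(17) contains no parameter other than $\zeta$. Conversely, the leading term of (25) fixes both translations, and the seventh-order term then determines $\zeta$. ∎

By Appendix A, every $\zeta\neq1$ on the unit circle occurs, so there is a continuum of distinct limits. Equation (25) also gives the first nonlinear frequency shift of the limiting field, measured in the slow time $\gamma t$:

$$\operatorname{Im}\frac{\dot E}{E}=\Big(\frac{|E|}{12}\Big)^6\sin\xi+O(|E|^8).$$

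## V. DISCUSSION

Crawford's reduction of the equilibrium to one phase is optimal. The phase cannot be removed, and it can be recovered from the field. Its effect is nevertheless late and small. All the instabilities considered here share the same limiting equation through fifth order, and the phase changes $Q_3$ by about three parts in $10^4$.

Both features come from (16) and (17). The higher harmonics of the field are negligible as forces when $\gamma\to0^+$. Their densities still pass through $\eta=0$, however, and this is the only route by which the equilibrium reaches the wave.

The results have three limitations.

* For $j\equiv2\pmod3$ with $j\geq5$, we have proved only the upper bound on the degree. The extreme coefficients then contain terms of competing signs.
* The convergence theorem assumes analytic equilibria. By the universality theorem of [1], the same $Q_j$ govern the formal expansion for the wider class considered there.
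* The solutions are controlled only while $|A|/\gamma^2$ is below a fixed constant. We make no claim about saturation.

## APPENDIX A: EQUILIBRIA WITH PRESCRIBED PHASE

For $|\psi|<\pi/3$ put

$$\vartheta_\pm=\pm\frac\pi3-\frac\psi2,\qquad u_\pm=\tan\vartheta_\pm,\qquad m_\pm=\frac{\cos\psi\mp(\sin\psi)/\sqrt3}{\cos^2\vartheta_\pm}>0 .$$

Let $F_0$ be the sum of two Lorentzians with masses $m_\pm$, centers $u_\pm$ and common width $1-\gamma$. Then (H1) holds, and

$$D_\gamma(\lambda)=1+\sum_\pm\frac{m_\pm}{(1+\lambda-\gamma+iu_\pm)^2}.$$

Using $(1+iu_\pm)^{-1}=e^{-i\vartheta_\pm}\cos\vartheta_\pm$, we find $D_\gamma(\gamma)=0$ and $d=1+e^{3i\psi}\neq0$. Thus (H2) holds. The phase $\zeta=-e^{-3i\psi}$ takes every value on the unit circle except $1$.

To check (H3), set $q=(1+\lambda)^2$. If $\psi=0$, then $D_0=(q-1)(q+15)/(q+3)^2>0$ for $\lambda>0$. If $\psi\ne0$, then

$$\operatorname{Im}D_0=-2(1+\lambda)\sum_\pm\frac{m_\pm u_\pm}{(q+u_\pm^2)^2}.$$

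The two terms cancel at $q=1$. Their ratio is strictly monotone in $q$ because $u_+^2\ne u_-^2$. Hence $D_0(\lambda)$ is not real for any $\lambda>0$.

## APPENDIX B: COEFFICIENTS THROUGH SIXTH ORDER

Except for the two functions written out after the table, $G_k^{(n)}=e^{-\eta}P_k^n(\eta)$. Each entry can be verified by substitution in (15)–(17). Note that $G_n^{(n)}=0$.

| $(k,n)$ | $P_k^n$ |
|---|---|
| $(-1,1)$ | $1$ |
| $(0,2)$ | $-\eta/2$ |
| $(-2,2)$ | $\eta^2/4$ |
| $(1,3)$ | $(8\eta^2+4\eta+1)/64$ |
| $(-1,3)$ | $-(4\eta^3+2\eta^2-2\eta+1)/32$ |
| $(-3,3)$ | $\eta^4/48$ |
| $(2,4)$ | $-(8\eta^3+12\eta^2+9\eta+3)/384$ |
| $(0,4)$ | $(2\eta^4+3\eta^3+\eta)/64$ |
| $(-2,4)$ | $-(4\eta^5+4\eta^4-4\eta^3+9\eta-9)/384$ |
| $(3,5)$ | $(32\eta^4+96\eta^3+144\eta^2+120\eta+45)/12288$ |
| $(1,5)$ | $-(24\eta^5+72\eta^4+72\eta^3+72\eta^2+30\eta+5)/4608$ |
| $(-1,5)$ | $(8\eta^6+20\eta^5+3\eta^4+36\eta^2-36\eta+9)/3072$ |
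| $(2,6)$ | $(768\eta^6+3840\eta^5+8256\eta^4+12576\eta^3+11976\eta^2+6724\eta+1681)/1179648$ |

Condition (16) gives $E_1=-P_1^3(0)$ and $E_2=-P_1^5(0)/2$. The phase first enters through $G_{-2}^{(4)}(0)=\zeta/128$. With $\chi=(\zeta-3)/128$,

$$G_{-2}^{(4)}=e^{-\eta}P_{-2}^4+\chi e^{-2\eta},$$

$$G_{-1}^{(5)}=e^{-\eta}P_{-1}^5-\frac\chi9\big[(3\eta-1)e^{-2\eta}+e^{-5\eta}\big]-\frac{e^{-5\eta}}{768}.$$

Finally,

$$G_0^{(6)}=-\frac\eta6\Big[G_{-1}^{(5)}-G_1^{(5)}+E_1\big(G_{-1}^{(3)}-G_1^{(3)}\big)+E_2e^{-\eta}\Big].$$

The moments (19) follow from $\langle\eta^pe^{-\eta}\rangle=(p+1)!/2^{p+2}$. In particular,

$$-6\langle G_0^{(6)}\rangle=\frac{28715}{49152}-\frac{17}{972}\chi-\frac1{82944}.$$

A conservation law provides an independent check. Multiply (15) by $\bar G_k$, take real parts, integrate and sum over $k$. The coupling terms cancel, and (17) cancels the boundary terms with $|k|\ge2$. Condition (16) then gives

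$$\sum_k\int_0^\infty|G_k|^2\,d\eta=\tfrac12|E|^2 .$$

For the functions above, both sides equal $\frac12s^2-\frac1{64}s^4+\frac{49}{73728}s^6+O(s^8)$.
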